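\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{theorem}

\def\fraka{{\mathfrak a}}
\def\frakb{{\mathfrak b}}
\def\frakm{{\mathfrak m}}
\def\frakM{{\mathfrak M}}
\def\bd{{\boldsymbol d}}
\def\bff{{\boldsymbol f}}
\def\bg{{\boldsymbol g}}
\def\bm{{\boldsymbol m}}
\def\bs{{\boldsymbol s}}
\def\bt{{\boldsymbol t}}
\def\bdelta{{\boldsymbol\delta}}
\def\bzero{{\boldsymbol 0}}
\def\calA{{\mathcal A}}
\def\calE{{\mathcal E}}
\def\calL{{\mathcal L}}
\def\calO{{\mathcal O}}
\def\calR{{\mathcal R}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\D{\Delta}
\def\to{\longrightarrow}
\def\ge{\geqslant}
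\def\le{\leqslant}
\def\Hom{\operatorname{Hom}}
\def\Proj{\operatorname{Proj}}
\def\Spec{\operatorname{Spec}}
\def\Sym{\operatorname{Sym}}

\begin{document}
\title[Multigraded complete intersections]{Multigraded complete intersections, diagonal subalgebras, and F-rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the singularities of diagonal subalgebras of multigraded complete intersections, in arbitrary characteristic. These are the homogeneous coordinate rings of complete intersections in a product of projective spaces under its Segre--Veronese embeddings, and they supply many rational singularities that are not F-regular.

Given an $\NN^r$-graded ring $\calR$ and a vector $\bg$ of positive integers, the \emph{diagonal subalgebra} along $\D=\bg\ZZ$ is $\calR_\D=\bigoplus_k\calR_{k\bg}$. For Rees algebras, the Cohen-Macaulay property of such rings was investigated by Simis, Trung, and Valla \cite{STV}, and by Conca, Herzog, Trung, and Valla \cite{CHTV}. For bigraded hypersurfaces, Kurano, Sato, Singh, and Watanabe obtained the following:

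\begin{theorem}\cite[Theorem~3.1]{KSSW}
\label{thm:KSSW}
Suppose $\calR=K[x_1,\dots,x_m,y_1,\dots,y_n]/(f)$ is normal, where $m,n\ge2$ and $f$ has bidegree $(d,e)$ with $d,e\ge1$. Take $\D=(g,h)\ZZ$.
\begin{enumerate}
\item $\calR_\D$ is Cohen-Macaulay exactly when no integer $k$ satisfies $d/g\le k\le(e-n)/h$ or $e/h\le k\le(d-m)/g$.
\item Its canonical module is $\calR(d-m,e-n)_\D$, and it is Gorenstein exactly when $(d-m,e-n)\in\D$.
\item For generic $f$ in characteristic zero, it has rational singularities exactly when it is Cohen-Macaulay and at least one of $d<m$, $e<n$ holds.
\item For generic $f$ in characteristic zero, it has F-regular type exactly when $d<m$ and $e<n$.
\end{enumerate}
\end{theorem}

The proof of (4) in \cite{KSSW} works in each prime characteristic. On the other hand, (3) yields F-rationality only after reduction modulo sufficiently large primes, with no bound on the primes. Maddox and Miller \cite[Section~8]{MM} later studied nilpotence of the Frobenius action for these rings, and Maithani, Singh, and Watanabe \cite{MSW} use them to construct examples in characteristic zero. For $\NN$-graded complete intersections with an isolated singularity, injectivity of Frobenius in negative degrees is known for large $p$ by Fedder \cite{Fe2}, Bhatt and Singh \cite{BS}, and Canton \cite{Ca}. The normality hypothesis in Theorem~\ref{thm:KSSW} excludes all hypersurfaces with $m=2\le d$. Their birational geometry in characteristic zero is described by Ottem \cite{Ot}; see also \cite{HLU, DL}.

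We give the full classification for general bigraded hypersurfaces, with no hypothesis on the characteristic or on normality. Assertions (1) and (2) remain valid, and the condition in (3) characterizes F-rationality in every prime characteristic. Assertion (4) changes: $\calR_\D$ is F-regular if and only if it is Cohen-Macaulay and, up to interchanging the two sets of variables, one of the following holds:
\[
d<m\text{ and }e<n;\qquad m=2\text{ and }e=1;\qquad m=2\le d\text{ and }(d-1)e<n.
\]
F-purity and F-injectivity are determined as well. We also extend Theorem~\ref{thm:KSSW} to $\NN^r$-graded complete intersections, for any $r\ge2$ and in any characteristic. Here the numerical test for the Cohen-Macaulay property is always sufficient, and is necessary for hypersurfaces and for the Segre diagonal; for other diagonals, the property can depend on the characteristic. Lastly, for $p$ above an explicit bound, the F-rationality criterion holds for all smooth complete intersections, and not only the general ones.

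For an illustration, let $\fraka$ be generated by two general forms of degree $m$ in $m\ge3$ variables. The ring $K[\fraka_{m+1}]$ is the $(1,1)$-diagonal of a hypersurface of bidegree $(m,1)$. By our results it is F-rational and F-pure, but not F-regular, in every prime characteristic. In the other direction, the $(1,1)$-diagonal of a general hypersurface of bidegree $(3,2)$ in $\PP^1\times\PP^4$ is F-regular in every characteristic, although $d>m$.

Section~\ref{sec:prelim} fixes the notation and computes local cohomology. Complete intersections are treated in Section~\ref{sec:ci}, and hypersurfaces that need not be normal in Section~\ref{sec:nonnormal}; the main results are Theorems~\ref{thm:ci} and~\ref{thm:nonnormal}. The tools on F-rationality and F-regularity are developed in Sections~\ref{sec:Frat} and~\ref{sec:Freg}. Beyond the bigraded hypersurface case, F-regularity remains undecided for some non-normal rings; see Remark~\ref{rem:open}.

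\section{Preliminaries}
\label{sec:prelim}

Our conventions on multigraded rings are those of \cite{KSSW}. Inequalities between vectors are coordinatewise; thus $\bs<\bt$ means that $s_j<t_j$ for every $j$.

\begin{notation}
\label{not:setup}
Let $K$ be a field and $r\ge2$. For $1\le j\le r$, let $A_j$ be a polynomial ring over $K$ in $m_j$ variables, each having degree the $j$-th unit vector. Set $T=A_1\otimes_K\dots\otimes_KA_r$ and $\bm=(m_1,\dots,m_r)$. We write $\fraka_j$ for the ideal generated by the variables of $A_j$, and $\frakM=\sum\fraka_j$.

Let $1\le c<\min_j m_j$, and let $\bff=f_1,\dots,f_c$ be a regular sequence in $T$ of forms of degrees $\bdelta_1,\dots,\bdelta_c>\bzero$. Set
\[
\calR=T/(\bff),\qquad f=f_1\cdots f_c,\qquad \bd=(d_1,\dots,d_r)=\deg f,\qquad \bdelta_I=\sum_{i\in I}\bdelta_i
\]
for $I\subseteq\{1,\dots,c\}$. Fix $\bg>\bzero$ and $\D=\bg\ZZ$, and let $\frakm$ be the homogeneous maximal ideal of $\calR_\D$.

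Let $P=\prod\PP^{m_j-1}$ and $N=\dim P$. The subscheme $X\subset P$ defined by $\bff$ equals $\Proj\calR_\D$. It has dimension $N-c\ge1$ and dualizing sheaf $\omega_X=\calO_X(\bd-\bm)$. The open set $U=\Spec\calR\smallsetminus\bigcup V(\fraka_j)$ is a torus bundle over $X$.
\end{notation}

A statement holds for \emph{general} $\bff$ if it holds on a nonempty Zariski open subset of the space of all $c$-tuples of the given degrees. Our open sets will not depend on $\D$. For general $\bff$, the scheme $X$ is smooth by Bertini's theorem. The properties that we consider are unaffected when a perfect field is replaced by its algebraic closure, and we make this replacement freely in proofs.

For $J\subseteq\{1,\dots,r\}$, set $N_J=\sum_{j\in J}(m_j-1)$ and
\[
E_J=\bigotimes_{j\in J}H^{m_j}_{\fraka_j}(A_j)\otimes\bigotimes_{j\notin J}A_j\,.
\]
This is the only nonzero local cohomology module of $T$ with support in $\fraka_J=\sum_{j\in J}\fraka_j$. Note that $[E_J]_\bt\neq0$ precisely if $t_j\le-m_j$ for $j\in J$ and $t_j\ge0$ for $j\notin J$. We call $\bt$ \emph{mixed} if this holds for some proper nonempty subset $J$.

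\begin{lemma}
\label{lem:cohomology}
In the notation above:
\begin{enumerate}
\item For all $i$ and $\bt$, there is an isomorphism of vector spaces
\[
H^i(X,\calO_X(\bt))\cong\bigoplus_J H_{N_J-i}(\bff;E_J)_\bt\,,
\]
where the terms on the right are Koszul homology modules.
\item The ring $\calR_\D$ is Cohen-Macaulay if and only if the Koszul complex $K_\bullet(\bff;E_J)_\D$ is exact for each proper nonempty $J$. For $i<\dim\calR_\D$, the module $H^i_\frakm(\calR_\D)$ is concentrated in positive degrees.
\item There is an $\calR$-linear map $\bigoplus_\bt H^{N-c}(X,\calO_X(\bt))\to H^{\dim\calR}_\frakM(\calR)$, compatible with Frobenius in prime characteristic, which is bijective in degrees $\bt\in\D$ and $\bt<\bzero$. In particular, $H^{\dim\calR_\D}_\frakm(\calR_\D)=H^{\dim\calR}_\frakM(\calR)_\D$.
\item If $m_j\ge c+2$ and $t_j<0$ for some $j$, then $H^0(X,\calO_X(\bt))=0$.
\end{enumerate}
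\end{lemma}

\begin{proof}
Let $C_j$ be the extended \v Cech complex of $\calR$ on the variables of $A_j$, and $D_j$ the mapping cone of $C_j\to\calR$. Then $D_j$ is a flat complex quasi-isomorphic to the ordinary \v Cech complex, so $D=D_1\otimes_\calR\dots\otimes_\calR D_r$ computes $H^\bullet(U,\calO_U)=\bigoplus_\bt H^\bullet(X,\calO_X(\bt))$. As a module, $D$ is the direct sum of the pieces
\[
D^J=\Big(\bigotimes_{j\in J}C_j\Big)[\,|J|\,]\,,
\]
and the differential takes $D^J$ into $\bigoplus_{J'\subseteq J}D^{J'}$. Since $K_\bullet(\bff;T)$ resolves $\calR$, the subquotient $D^J$ has cohomology
\[
H^i(D^J)=H^{i+|J|}_{\fraka_J}(\calR)=H_{N_J-i}(\bff;E_J)\,,
\]
which vanishes unless $N_J-c\le i\le N_J$. If $J'\subsetneq J$, then $N_{J'}\le N_J-c$ because $c<\min m_j$. Hence the subcomplex $\bigoplus_{J'\subsetneq J}D^{J'}$ has no cohomology in degrees greater than $N_J-c$, and every cohomology class of $D^J$ lifts to $\bigoplus_{J'\subseteq J}D^{J'}$. The connecting homomorphisms for the filtration of $D$ by $|J|$ therefore vanish, proving~(1).

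The empty set contributes $\calR$ to $H^0(D)$. The full set contributes $H^{\dim\calR}_\frakM(\calR)$ to $H^{N-c}(D)$ and nothing else, as $\calR$ is Cohen-Macaulay. A proper nonempty $J$ contributes nothing in degrees $\bt<\bzero$. For such $J$ one has $c\le N_J\le N-c$ and $[E_J]_\D=0$. Thus the homology of $K_\bullet(\bff;E_J)_\D$ appears in $H^i(D)$ for $0\le i<N-c$, and it does so only in degrees $k\bg$ with $k>0$. The comparison of local and sheaf cohomology on $\Proj\calR_\D$ now gives (2), and the projection $D\to D^{\{1,\dots,r\}}$ gives~(3).

For (4), a set $J$ can contribute to $H^0$ only if $N_J\le c$. This forces $j\notin J$, and then $K_\bullet(\bff;E_J)_\bt=0$.
\end{proof}

Taking $\bt=\bzero$ in (1) shows that $H^0(X,\calO_X)=K$. In particular, $X$ is integral if it is smooth.

\section{Diagonal subalgebras of multigraded complete intersections}
\label{sec:ci}

In the statements of this section and the next, when $K$ has characteristic zero, \emph{F-rational} is to be read as having rational singularities, and \emph{F-regular} as having F-regular type. Assertions on F-purity and F-injectivity refer to prime characteristic only. The arguments draw on Sections~\ref{sec:Frat} and~\ref{sec:Freg}, which do not depend on the present section or the next.

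\begin{theorem}
\label{thm:ci}
Let $\calR$ and $\D$ be as in Notation~\ref{not:setup}.
\begin{enumerate}
\item If none of the vectors $k\bg-\bdelta_I$, for $k\in\ZZ$ and $I\subseteq\{1,\dots,c\}$, is mixed, then $\calR_\D$ is Cohen-Macaulay. The converse holds if $c=1$, and also if $\bg\le\bdelta_i$ for all $i$, e.g., if $\bg=(1,\dots,1)$.
\item The ring $\calR_\D$ has graded canonical module $\calR(\bd-\bm)_\D$. It is Gorenstein if and only if it is Cohen-Macaulay and $\bd-\bm\in\D$.
\end{enumerate}
Suppose that $K$ is an infinite perfect field, of any characteristic, and $\bff$ is general.
\begin{enumerate}
\setcounter{enumi}{2}
\item The ring $\calR_\D$ is F-rational if and only if it is Cohen-Macaulay and $d_j<m_j$ for some $j$. It is F-injective if and only if it is Cohen-Macaulay and $d_j<m_j+g_j$ for some $j$.
\item The ring $\calR_\D$ is F-regular if $\bd<\bm$, and F-pure if $\bd\le\bm$. Both converses hold if $\calR$ is normal.
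\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:normal}
If $\calR$ is normal, then for each $j$ either $m_j\ge c+2$, or $d_j=c<m_j$. Indeed, if $m_j=c+1$, then $\fraka_j\calR$ is a prime of height one. The localization of $\calR$ at this prime is regular, so no $f_i$ lies in $\fraka_j^2$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
The terms of $K_\bullet(\bff;E_J)_{k\bg}$ are the spaces $[E_J]_{k\bg-\bdelta_I}$, so the first assertion of (1) follows from Lemma~\ref{lem:cohomology}\,(2). The converse for $c=1$ follows as well, since the term with $I=\varnothing$ vanishes for $J$ proper and nonempty.

Suppose $\bg\le\bdelta_i$ for all $i$, and that $K_\bullet(\bff;E_J)_\D\neq0$ for some proper nonempty $J$. Let $k$ be the largest integer with $K_\bullet(\bff;E_J)_{k\bg}\neq0$, and let $I$ index a nonzero term in this degree. As $[E_J]_{(k+1)\bg-\bdelta_I}=0$, there is $j\in J$ for which the $j$-th coordinate of $(k+1)\bg-\bdelta_I$ exceeds $-m_j$. The same is then true of $k\bg-\bdelta_{I\smallsetminus\{i\}}$ for each $i\in I$, so the terms indexed by the sets $I\smallsetminus\{i\}$ vanish. Thus $K_\bullet(\bff;E_J)_{k\bg}$ has zero differential, and is not exact. This proves (1).

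The graded dual of $H^{\dim\calR}_\frakM(\calR)$ is $\calR(\bd-\bm)$, so Lemma~\ref{lem:cohomology}\,(3) gives the canonical module in (2). It is free if $\bd-\bm\in\D$. Otherwise its initial component is $\calR_\bt$ for some nonzero $\bt\ge\bzero$. This space generates the line bundle $\calO_X(\bt)$, which has positive degree, and hence it has rank at least two. So the canonical module is not cyclic.

Since $\calR_\bt\neq0$ precisely for $\bt\ge\bzero$, we also obtain
\begin{equation}
\label{eq:a}
a(\calR_\D)=\min_j\,\lfloor(d_j-m_j)/g_j\rfloor\,.
\end{equation}
In characteristic $p$, the Frobenius action is nilpotent on local cohomology classes of positive degree. By Lemma~\ref{lem:cohomology}\,(2), if $\calR_\D$ is F-injective, then it is Cohen-Macaulay with $a(\calR_\D)\le0$. For general $\bff$ the converse follows from Lemma~\ref{lem:cohomology}\,(3) and Theorem~\ref{thm:injective}. Together with \eqref{eq:a} and Theorem~\ref{thm:criterion}, this proves (3).

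For (4), suppose first that $K$ has characteristic $p$ and $\bd<\bm$. Let $w$ be a product of one variable from each $A_j$. The condition $wf^{p-1}\notin\frakM^{[p]}$ is open, and it is satisfied by monomials $f_1,\dots,f_c$ for which $wf$ is square-free. For general $\bff$ the ring $\calR_w$ is regular, since $\Spec\calR_w\subseteq U$. By Lemma~\ref{lem:Fedder}, $\calR$ is F-regular, and so is its direct summand $\calR_\D$. Lemma~\ref{lem:zero} transfers this to characteristic zero. If $\bd\le\bm$, taking $w=1$ gives F-purity.

Conversely, suppose that $\calR$ is normal and $\calR_\D$ is F-regular. By Remark~\ref{rem:normal}, it suffices to show that $d_j<m_j$ whenever $m_j\ge c+2$. After passing to a model of characteristic $p$ if needed, Lemma~\ref{lem:split} provides a power $q$ of $p$ with
\[
H^0\big(X,\calO_X((q-1)(\bm-\bd)-\bg)\big)\neq0\,,
\]
and Lemma~\ref{lem:cohomology}\,(4) gives $d_j<m_j$. If $\calR_\D$ is F-pure, then $\calO_X((p-1)(\bm-\bd))$ has a nonzero section, and one gets $d_j\le m_j$ in the same way.
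\end{proof}

We next consider forms that need not be general. For the relation between F-regularity of section rings and of multi-section rings, compare Hashimoto \cite{Has}.

\begin{proposition}
\label{prop:special}
Let $K$ be a perfect field of characteristic $p\ge0$, and let $\bff$ be any sequence as in Notation~\ref{not:setup}.
\begin{enumerate}
\item Suppose $X$ is smooth, and that $p=0$ or $p\bg\ge N\bd$. Then $\calR_\D$ is F-rational if and only if it is Cohen-Macaulay and $d_j<m_j$ for some $j$.
\item Suppose $\calR$ is normal. Then $\calR_\D$ is F-regular if and only if $\calR$ is F-regular. For $p=0$, this holds if and only if $X$ has rational singularities and $\bd<\bm$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), combine \eqref{eq:a} with Theorem~\ref{thm:criterion} and Proposition~\ref{prop:effective}.

For (2), F-regularity passes from $\calR$ to its direct summand $\calR_\D$. Suppose $\calR_\D$ is F-regular. The last paragraph of the preceding proof did not use generality, so $\bd<\bm$. If $p=0$, then $X$, and hence $U$, has rational singularities. By \cite[Theorem~5.2]{KSSW}, the normal Cohen-Macaulay ring $\calR$ has rational singularities as soon as $U$ does and its multigraded $a$-invariant $\bd-\bm$ is negative. As $\calR$ is Gorenstein, it then has F-regular type.

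If $p>0$, choose $0\neq w\in\calR_{k\bg}$ with $k>0$ such that $\calR_w$ is regular. Tensoring the split map of Lemma~\ref{lem:split} with $\omega_X$, we see that
\[
wF^s\colon H^{N-c}(X,\calO_X(\bd-\bm))\to H^{N-c}(X,\calO_X(q(\bd-\bm)+k\bg))
\]
is injective for all large $q=p^s$. Both twists are negative for large $q$. By Lemma~\ref{lem:cohomology}\,(3), the map $wF^s$ does not kill the socle of $H^{\dim\calR}_\frakM(\calR)$. In view of \eqref{eq:Frobenius}, this says that $wf^{q-1}\notin\frakM^{[q]}$, and Lemma~\ref{lem:Fedder} applies.
\end{proof}

Some restriction on $p$ is needed in (1). Take $p=2$, $\bg=(1,1)$, and
\[
f=\sum_{i=1}^4(y_1+\lambda_iy_2)x_i^3
\]
with distinct $\lambda_i\in K$. Then $X\subset\PP^3\times\PP^1$ is smooth, $\calR_\D$ is Cohen-Macaulay, and $\bd<\bm$. But $f\in\frakM^{[2]}$, so Frobenius kills the socle of $H^{\dim\calR}_\frakM(\calR)$, whose degree $(-1,-1)$ lies in $\D$.

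The following example shows that, for $c\ge2$, the degrees alone do not decide whether $\calR_\D$ is Cohen-Macaulay. In particular, the converse in Theorem~\ref{thm:ci}\,(1) does not extend to all diagonals.

\begin{proposition}
Let $K$ be an infinite perfect field, and let $f_1,f_2$ be general forms of degrees $(8,1)$ and $(1,1)$ in $K[x_1,\dots,x_4,y_1,\dots,y_4]$. Set $\D=(3,3)\ZZ$. Then $\calR_\D$ is F-rational if the characteristic is not $2$, and is not Cohen-Macaulay in characteristic~$2$.
\end{proposition}

\begin{proof}
We may assume $f_2=\sum x_iy_i$. The only mixed vectors of the form $k\bg-\bdelta_I$ are $(-6,1)$ and $(-5,2)$, both with $k=1$. Hence $\calR_\D$ is Cohen-Macaulay if and only if
\[
f_2\colon[E_{\{1\}}]_{(-6,1)}\to[E_{\{1\}}]_{(-5,2)}
\]
is bijective. Write $\eta_i=[1/(x_1x_2x_3x_4\,x_i)]$ and $\eta_{ij}=[1/(x_1x_2x_3x_4\,x_ix_j)]$. The map sends $\eta_{ii}y_l$ to $\eta_iy_iy_l$, and $\eta_{ij}y_l$ to $\eta_iy_jy_l+\eta_jy_iy_l$ for $i\neq j$. It splits into blocks indexed by the multiset $\{i,j,l\}$, and these are
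\[
\begin{pmatrix}1\end{pmatrix},\qquad
\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}.
\]
The last has determinant $2$. Now apply Theorem~\ref{thm:ci}\,(3).
\end{proof}

\section{Non-normal hypersurfaces}
\label{sec:nonnormal}

By Remark~\ref{rem:normal}, a hypersurface $\calR$ is not normal if $m_i=2\le d_i$ for some $i$. Its diagonal subalgebras can nonetheless be F-regular. For $r=2$, the two parts of the next theorem cover all cases, up to interchanging the factors.

\begin{theorem}
\label{thm:nonnormal}
Let $K$ be an infinite perfect field, let $c=1$, and let $f$ be a general form of degree $\bd>\bzero$.
\begin{enumerate}
\item Assume that there is no pair $i\neq j$ with $m_i=2$, $d_j=1$, and $m_j<d_i$. Then $\calR_\D$ is F-regular if and only if it is Cohen-Macaulay and either $\bd<\bm$, or there is an index $i$ such that
\[
m_i=2\le d_i\qquad\text{and}\qquad(d_i-1)d_j<m_j\quad\text{for all }j\neq i\,.
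\]
The same criterion, with $\bd\le\bm$ and $(d_i-1)d_j\le m_j$ in place of the strict inequalities, characterizes F-purity.
\item Assume $r=2$, $m_1=2$, and $d_2=1$. Then each of F-regularity and F-purity of $\calR_\D$ is equivalent to the Cohen-Macaulay property.
\end{enumerate}
\end{theorem}

The necessity rests on the following lemma. In characteristic zero, the effective cones of these hypersurfaces were computed by Ottem \cite{Ot}, for very general $f$ when $d$ is large. We need a statement that holds on a Zariski open set, and in each characteristic.

\begin{lemma}
\label{lem:vanishing}
Let $n,d,e\ge2$ with $(d-1)e\ge n$, and let $V$ be the affine space over $\ZZ$ of forms of degree $(d,e)$ on $\PP^1\times\PP^{n-1}$. There is an open set $W\subseteq V$, meeting the fiber over every prime, with the following property. If $X$ is defined by a point of $W$ over an algebraically closed field of characteristic $p$, and $q>1$ is a power of $p$, then
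\begin{enumerate}
\item $H^0(X,\omega_X^{1-q}(-g,-h))=0$ for all $g,h>0$;
\item $H^0(X,\omega_X^{1-q})=0$, provided $(d-1)e>n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each condition imposed on $f$ below is open over $\ZZ$, and holds for general $f$ in every characteristic. We first require $X$ to be smooth. It is then integral, so when $(d-1)e>n$ it is enough to prove (2). Recall that $\omega_X=\calO_X(d-2,e-n)$. If $e\ge n$, the line bundles in question have negative degree. So assume $e<n$; this implies $n\ge3$ and $d\ge3$.

We begin with some special hypersurfaces. Set $\mu=\lceil d/(n-1)\rceil$, and write $d=\beta_1+\dots+\beta_{n-1}$ with $0\le\beta_i\le\mu$. For $1\le i\le n$, let $u_i$ be the monomial of degree $d$ in $x_0,x_1$ in which $x_1$ has exponent $\beta_1+\dots+\beta_{i-1}$. The cokernel of $(u_i)\colon\calO_{\PP^1}(-d)\to\calO_{\PP^1}^n$ is $\calE=\bigoplus\calO_{\PP^1}(\beta_i)$, so $\sum u_iy_i$ defines the scroll $\Sigma=\PP(\calE)$. The space $H^0(\Sigma,\calO_\Sigma(-a,b))$ is zero for $b<0$, and equals $H^0(\PP^1,(\Sym^b\calE)(-a))$ for $b\ge0$. Hence it vanishes whenever $a>\mu b$.

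Let $v_1,\dots,v_n$ be a regular sequence of forms of degree $e$ in $y_1,\dots,y_n$, and let $\psi\colon\PP^{n-1}\to\PP^{n-1}$ be the finite morphism that they define. The hypersurface $X_0$ with equation $\sum u_iv_i$ is the inverse image of $\Sigma$ under $1\times\psi$. Since the polynomial ring in the $y_i$ is free over the subring generated by the $v_i$, the sheaf $\psi_*\calO(b)$ is a direct sum of line bundles $\calO(b')$ with $b'\le b/e$. By base change,
\begin{equation}
\label{eq:scroll}
H^0(X_0,\calO_{X_0}(-a,b))=0\qquad\text{whenever }ae>\mu b\,.
\end{equation}

Suppose $d<n$. Then $\mu=1$, and the $u_i$ include all monomials of degree $d$. We require the $d+1$ coefficients of $f$, viewed as a form in $x_0,x_1$, to be a regular sequence. Then $X$ is itself of the form $X_0$. As $(d-2)e-(n-e)=(d-1)e-n$, both assertions follow from \eqref{eq:scroll}.

Suppose $d\ge n$. Then $(d-1)e>n$, $\mu\ge2$, and $d\ge(\mu-1)(n-1)+1$. Therefore
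\[
(d-2)e\ \ge\ 2(\mu-1)(n-1)-2\ \ge\ \mu(n-2)\ \ge\ \mu(n-e)\,,
\]
with equality throughout only if $(d,e)=(n,2)$. Outside this case, \eqref{eq:scroll} provides an integer $k>0$, depending only on $n,d,e$, such that $H^0(X_0,\omega_{X_0}^{-k}(n,n))=0$. We require the same vanishing for $X$; this is an open condition by semicontinuity. Now (2) follows from Lemma~\ref{lem:generation}.

It remains to treat $(d,e)=(n,2)$. We require the $n+1$ coefficients of $f$ to have no common zero in $\PP^{n-1}$. For $(x,y)\in X$, the binary form $f(-,y)$ is then nonzero, and is the product of a linear form vanishing at $x$ and a form $G$ of degree $n-1$. This defines a morphism $\zeta\colon X\to\PP^{n-1}$, sending $(x,y)$ to $[G]$, with $\zeta^*\calO(1)=\calO_X(-1,2)$.

We claim that $\zeta$ contracts no divisor when $f$ is general. Working over an algebraically closed field, consider
\[
Z=\{([G],y,f)\mid G\text{ divides }f(-,y)\}\subseteq\PP^{n-1}\times\PP^{n-1}\times V\,.
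\]
For fixed $G$, the condition is the vanishing at $y$ of $n-1$ quadrics, which depend linearly and surjectively on $f$. Thus $\dim Z=\dim V+n-1$. Let $Z'\subseteq Z$ be the closed set where $y$ is a non-isolated common zero of these quadrics. Fix $G$ and $y$. Among the tuples of quadrics vanishing at $y$, those whose Jacobian determinant vanishes at $y$ form an irreducible hypersurface. It contains every tuple for which $y$ is not isolated, and also the tuple $t_1^2,t_2,\dots,t_{n-1}$, written in affine coordinates centered at $y$. Hence $Z'$ has codimension at least two in $Z$. We may therefore require the fiber of $Z'$ over $f$ to have dimension at most $n-3$, and this proves the claim.

Let $H_1$ and $H_2$ be the hyperplane classes. By the claim, every nonzero effective divisor on $X$ has positive intersection with $(2H_2-H_1)^{n-2}$. On the other hand, $\omega_X^{-1}$ has class $(n-2)(H_2-H_1)$, and on $\PP^1\times\PP^{n-1}$ one has
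\[
(H_2-H_1)(2H_2-H_1)^{n-2}(nH_1+2H_2)=2^{n-2}\big(-2-(n-2)+n\big)=0\,.
\]
A nonzero section of $\omega_X^{1-q}$ would thus vanish nowhere. This is impossible, since $\omega_X^{-1}$ is ample on the fibers of $X\to\PP^1$, which have positive dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonnormal}]
By Theorem~\ref{thm:ci}\,(3), if $\calR_\D$ is F-regular or F-pure, then it is Cohen-Macaulay. So we assume throughout that $\calR_\D$ is Cohen-Macaulay; in particular,
\begin{equation}
\label{eq:section}
\calR_\D=\bigoplus_kH^0(X,\calO_X(k\bg))\,.
\end{equation}
In case (2), $X$ is the projectivization of a vector bundle on $\PP^1$, hence a toric variety. The ring \eqref{eq:section} is then a normal affine semigroup ring, and therefore a direct summand of a polynomial ring. This proves (2).

We turn to the necessity in (1). Suppose $\calR_\D$ is F-regular and $d_i\ge m_i$. After passing to a model of characteristic $p$ if needed, Lemma~\ref{lem:split} gives a nonzero section $\sigma$ of $\omega_X^{1-q}(-\bg)$ for some $q>1$. Lemma~\ref{lem:cohomology}\,(4) forces $m_i=2$. Suppose that $(d_i-1)d_j\ge m_j$ for some $j\neq i$. The hypothesis of (1) then gives $d_j\ge2$.

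Project $X$ to the product of the factors other than the $i$-th and the $j$-th; this is a point if $r=2$. The fibers are defined by forms of degree $(d_i,d_j)$ on $\PP^1\times\PP^{m_j-1}$. As $f$ is general, $X$ is smooth and the form defining the fiber over a fixed coordinate point lies in the set $W$ of Lemma~\ref{lem:vanishing}. Both conditions persist in almost all models of prime characteristic. So the fibers over a dense open set are defined by points of $W$. The section $\sigma$ is nonzero on one of them, and $\omega_X$ restricts to the canonical sheaf of that fiber. This contradicts Lemma~\ref{lem:vanishing}\,(1). For F-purity, start with $d_i>m_i$ and a nonzero section of $\omega_X^{1-p}$, and use Lemma~\ref{lem:vanishing}\,(2) in the same way.

For the sufficiency, Theorem~\ref{thm:ci}\,(4) covers the cases $\bd<\bm$ and $\bd\le\bm$. So suppose that $A_1=K[x_0,x_1]$, that $d=d_1\ge2$, and that $(d-1)d_j<m_j$ for all $j\ge2$. Write
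\[
f=\sum_{l=0}^dx_0^{d-l}x_1^l\,h_l\qquad\text{with }h_l\in A_2\otimes\dots\otimes A_r\,.
\]
We use the equations that occur in Ottem's presentation of the Cox ring \cite[Theorem~1.1]{Ot}. With the convention $z_0=z_{d+1}=0$, set
\[
C=T[z_1,\dots,z_d]/(G_0,\dots,G_d)\,,\qquad G_l=h_l-x_0z_l+x_1z_{l+1}\,.
\]
This ring is positively graded if $x_0,x_1$ have weight $1$, the other variables of $T$ have weight $2$, and each $z_l$ has weight $2(d_2+\dots+d_r)-1$. Since $\sum x_0^{d-l}x_1^lG_l=f$, it is an $\calR$-algebra. Once $x_0$ or $x_1$ is inverted, one can solve for the $z_l$, and $\calR\to C$ becomes an isomorphism. Thus $U$ is an open subset of $\Spec C$. Restriction to $U$, followed by projection to the degrees in $\D$, gives by \eqref{eq:section} an $\calR_\D$-linear retraction $C\to\calR_\D$. It is therefore enough to prove that $C$ is F-regular.

Assume $K$ has characteristic $p$, and let $w$ be a product of one variable from each of $A_2,\dots,A_r$. Then $\Spec C_w$ is smooth of codimension $d+1$. Indeed, away from $V(x_0,x_1)$ it is an open subset of $U$. At a point of $V(x_0,x_1)$ all the $h_l$ vanish, and their Jacobian matrix has rank $d+1$ there, by Bertini's theorem on $\prod_{j\ge2}\PP^{m_j-1}$.

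Next, consider the open condition that $w(G_0\cdots G_d)^{p-1}$ does not lie in the ideal generated by the $p$-th powers of the variables. Take $h_0=h_d=0$, and monomials $h_1,\dots,h_{d-1}$ such that $wh_1\cdots h_{d-1}$ is square-free; these exist because $(d-1)d_j<m_j$. For this choice,
\[
w(G_0\cdots G_d)^{p-1}\equiv w(x_0x_1z_1z_d\,h_1\cdots h_{d-1})^{p-1}\mod(x_0^p,x_1^p)\,,
\]
so the condition holds. By Lemma~\ref{lem:Fedder}, for general $f$ the ring $C$ is F-regular and $w$ is a nonzerodivisor on it. In particular, $C$ is a complete intersection of codimension $d+1$. Lemma~\ref{lem:zero} now settles characteristic zero, as \eqref{eq:section} and the retraction persist in almost all models.

If we only have $(d-1)d_j\le m_j$, the same computation with $w=1$ shows that $C$, and hence $\calR_\D$, is F-pure.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:nonnormal}, it is not enough for $X$ to be smooth, even in characteristic zero. Let $f=x_0^dh_0+x_1^dh_1$, where $h_0,h_1$ are general forms of degree $e$ in $n>2e$ variables. Then $X$ is smooth by Bertini's theorem. The argument above, applied for large $p$ to $C=T[z]/(h_0+x_1^dz,\,h_1-x_0^dz)$ and with $wh_0h_1$ square-free as the special choice, shows that $\calR_\D$ has F-regular type whenever it is Cohen-Macaulay. This holds however large $d$ may be.
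\end{remark}

\begin{remark}
\label{rem:open}
We do not determine F-regularity or F-purity for the hypersurfaces with $r\ge3$ that are excluded from Theorem~\ref{thm:nonnormal}\,(1), nor for all non-normal complete intersections with $c\ge2$. The criterion does change in the excluded range. A general surface of degree $(3,1,1)$ in $(\PP^1)^3$ is the blow-up of $\PP^1\times\PP^1$ at six general points. This is a del Pezzo surface, so its section rings have F-regular type \cite{SS}.
\end{remark}

\section{F-rationality}
\label{sec:Frat}

The following criterion is due to Flenner \cite{Fl} and Watanabe \cite{Wa} in characteristic zero, and to Fedder and Watanabe \cite{FW} in prime characteristic.

\begin{theorem}
\label{thm:criterion}
Let $S$ be a standard graded ring of dimension at least two over a perfect field, with $\Proj S$ smooth. In characteristic zero, $S$ has rational singularities if and only if it is Cohen-Macaulay and $a(S)<0$. In prime characteristic, $S$ is F-rational if and only if it is Cohen-Macaulay, F-injective, and $a(S)<0$.
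\end{theorem}

\begin{remark}
For the rest of this section, $K$ is algebraically closed of characteristic $p>0$. Let $E=H^{\dim T}_\frakM(T)$, with its natural Frobenius action $F$, which is injective. The pairings $T_\bs\times E_{-\bm-\bs}\to E_{-\bm}\cong K$ are perfect. The Koszul resolution identifies $H^{\dim\calR}_\frakM(\calR)$ with the annihilator of $(\bff)$ in $E(-\bd)$, and the Frobenius action on $H^{\dim\calR}_\frakM(\calR)$ with
\begin{equation}
\label{eq:Frobenius}
\eta\longmapsto f^{p-1}F(\eta)\,;
\end{equation}
see, for example, \cite[Section~2]{Ca}.
\end{remark}

The specialization to products of linear forms in the next proof is the device that Koblitz \cite{Ko} used for Hasse--Witt matrices of projective hypersurfaces, i.e., for $r=1$ and $\bt=0$.

\begin{theorem}
\label{thm:injective}
For general $\bff$, the Frobenius action is injective on $H^{\dim\calR}_\frakM(\calR)_\bt$ for all $\bt\le\bzero$ simultaneously.
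\end{theorem}

\begin{proof}
Define $\bd'$ by $d'_j=\max(d_j,m_j)$. A nonzero homogeneous element $\eta\in E$ of degree at most $-\bd$ has degree at most $-\bd'$, and therefore has a nonzero multiple $v\eta$ of degree exactly $-\bd'$. Since $f^{p-1}F(v\eta)=v^pf^{p-1}F(\eta)$, it suffices to prove that $f^{p-1}F$ is injective on the single space $E_{-\bd'}$. This amounts to the linear independence of the images of the monomial basis, which is an open condition on $\bff$. So it is enough to find one tuple of forms of the given degrees that satisfies it.

For each $j$, choose $d'_j$ linear forms in $A_j$, any $m_j$ of which are linearly independent, and distribute $d_j$ of them among $f_1,\dots,f_c$ as factors. The matrix in question is then a tensor product of matrices, one for each $j$. Multiplying by the $(p-1)$-st powers of the unused linear forms can only enlarge the kernels. We are reduced to the following claim: if $A$ is a polynomial ring in $m$ variables with homogeneous maximal ideal $\fraka$, and $\ell_1,\dots,\ell_d$ are $d\ge m$ linear forms, any $m$ of which are independent, then
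\[
(\ell_1\cdots\ell_d)^{p-1}F(\eta)\neq0\qquad\text{for }0\neq\eta\in H^m_\fraka(A)_{-d}\,.
\]

For $k\le d-m$, the products of $k$ distinct forms $\ell_i$ span $A_k$. This follows by induction, since the forms omitted from any such product span $A_1$. After renumbering, we may thus assume that $v\eta\neq0$ for $v=\ell_{m+1}\cdots\ell_d$. Then $v\eta=\lambda[1/(\ell_1\cdots\ell_m)]$ for a nonzero scalar $\lambda$, and
\[
v(\ell_1\cdots\ell_d)^{p-1}F(\eta)=(\ell_1\cdots\ell_m)^{p-1}F(v\eta)=\lambda^p\left[\frac1{\ell_1\cdots\ell_m}\right]\neq0\,.\qedhere
\]
\end{proof}

For forms that are not general, we adapt the differentiation argument of Fedder \cite{Fe2}, Bhatt and Singh \cite{BS}, and Canton \cite{Ca}. As $\calR$ typically does not have an isolated singularity, the Jacobian ideal is controlled by a Koszul complex on $P$.

\begin{proposition}
\label{prop:effective}
If $X$ is smooth and $p\bt\le-N\bd$, then the Frobenius action is injective on $H^{\dim\calR}_\frakM(\calR)_\bt$.
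\end{proposition}

\begin{proof}
Let $\frakb\subseteq T$ be generated by $\bff$ and the $c\times c$ minors of the Jacobian matrix. These forms have degrees at most $\bd$, and have no common zero on $P$. Hence $\frakb_\bd$ contains $N+1$ forms with no common zero on $P$. Their Koszul complex on $P$ is exact. If $\bs>(N+1)\bd-\bm$, then after twisting by $\calO_P(\bs)$ none of its terms has higher cohomology, and so $\frakb_\bs=T_\bs$.

Suppose that $0\neq\eta\in E_{\bt-\bd}$ is killed by $\bff$, and that $f^{p-1}F(\eta)=0$. Choose a nonzero element
\[
\xi=f_1^{k_1}\cdots f_c^{k_c}F(\eta)
\]
with $\sum k_i$ maximal. Then $\xi$ is killed by $\bff$, each $k_i$ is at most $p-1$, and we may assume $k_1<p-1$. Every partial derivative $\partial$ acts on $E$ and kills $F(\eta)$. Applying $\partial$ to $f_1\xi=0$ gives
\[
\sum_{i=1}^c(\partial f_i)\,\xi_i=0\,,
\]
where the $\xi_i\in E$ do not depend on $\partial$, and $\xi_1=(k_1+1)\xi$. By Cramer's rule, $\frakb\xi=0$. However,
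\[
\deg\xi\ \le\ p(\bt-\bd)+(p-1)\bd-\bdelta_1\ <\ -(N+1)\bd\,,
\]
so $\deg\xi=-\bm-\bs$ with $\bs>(N+1)\bd-\bm$. It follows that $T_\bs\xi=0$, contradicting $\xi\neq0$.
\end{proof}

\section{F-regularity}
\label{sec:Freg}

Background on tight closure may be found in \cite{HH2}. As in \cite{KSSW}, an algebra in characteristic zero has \emph{F-regular type} if its reductions are F-regular at a Zariski dense set of closed points of the base of a model; \emph{F-rational type} is defined likewise. We use the following known facts.

\begin{theorem}
\label{thm:known}
Let $S$ be a finitely generated algebra over a perfect field $K$.
\begin{enumerate}
\item In prime characteristic, F-regularity and F-purity pass to direct summands. F-regular rings are F-rational and F-pure, and F-pure rings are F-injective.
\item \cite{LS} In prime characteristic, if $S$ is $\NN$-graded with $S_0=K$, then it is F-regular if and only if it is strongly F-regular.
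\item \cite[Theorem~3.3]{HH1} In prime characteristic, if $S$ is reduced, $w$ is a nonzerodivisor with $S_w$ regular, and the map $S\to F^s_*S$ with $1\mapsto w$ splits for some $s\ge1$, then $S$ is strongly F-regular.
\item \cite{Har, MS, Sm} In characteristic zero, $S$ has rational singularities if and only if it has F-rational type. If $S$ is Gorenstein, this is equivalent to F-regular type.
\end{enumerate}
\end{theorem}

The first lemma is a form of the criteria of Fedder \cite{Fe1} and Glassbrenner \cite{Gl}.

\begin{lemma}
\label{lem:Fedder}
Let $Q$ be a positively graded polynomial ring over a perfect field of characteristic $p$, and let $C=Q/(G_1,\dots,G_l)$ for forms $G_i$ of positive degree. Suppose that $w(G_1\cdots G_l)^{q-1}\notin Q_+^{[q]}$ for a form $w$ and some $q=p^s>1$. Then $C$ is F-pure and $w$ is a nonzerodivisor on $C$. If $C_w$ is regular, then $C$ is F-regular.
\end{lemma}

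\begin{proof}
Set $G=G_1\cdots G_l$. The element $wG^{q-1}$ is part of a homogeneous basis of the free $Q$-module $F^s_*Q$, so some $Q$-linear map $\varphi\colon F^s_*Q\to Q$ sends it to $1$. The map $\varphi(G^{q-1}\,\cdot\,)$ preserves the ideal $(G_1,\dots,G_l)$, and induces $\psi\colon F^s_*C\to C$ with $\psi(w)=1$. Thus $C$ is F-pure. If $wa=0$, then $a=\psi(wa^q)=0$. The last assertion follows from Theorem~\ref{thm:known}\,(3).
\end{proof}

The open sets obtained from this lemma depend on $p$, so the passage to characteristic zero requires an argument.

\begin{lemma}
\label{lem:zero}
Let $B$ be a polynomial ring over $\ZZ$, and $C$ the quotient of a positively graded polynomial ring over $B$ by $l$ forms. Suppose that, for each large prime $p$, the general geometric fiber of $C$ over $\Spec B/pB$ is an F-regular complete intersection of codimension $l$. If $K$ has characteristic zero, then the fiber over a general $K$-point of $\Spec B$ has F-regular type.
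\end{lemma}

\begin{proof}
The closed points of $\Spec B$ with F-regular fibers of codimension $l$ are dense. So the generic fiber is a complete intersection of F-regular type, and has rational singularities. Spreading out a desingularization, we see that all fibers over a dense open subset of $\Spec(B\otimes\QQ)$ are complete intersections with rational singularities. Now use Theorem~\ref{thm:known}\,(4).
\end{proof}

The obstructions to F-regularity come from the standard correspondence between splittings and anticanonical sections; see Schwede and Smith \cite{SS}, and compare \cite[Proposition~6.3]{KSSW}.

\begin{lemma}
\label{lem:split}
In Notation~\ref{not:setup}, let $K$ be perfect of characteristic $p$. If $\calR_\D$ is F-pure, then $H^0(X,\omega_X^{1-p})\neq0$. If $\calR_\D$ is F-regular and $0\neq w\in\calR_{k\bg}$, then the map $\calO_X\to F^s_*(\calO_X(k\bg))$ with $1\mapsto w$ splits for all large $q=p^s$, and $H^0(X,\omega_X^{1-q}(-k\bg))\neq0$.
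\end{lemma}

\begin{proof}
The corresponding maps $\calR_\D\to F^s_*\calR_\D$ split; in the F-regular case this is Theorem~\ref{thm:known}\,(2). The splittings can be chosen homogeneous, and then induce splittings on $X$. Since $X$ is Gorenstein, duality for the finite morphism $F^s$ gives
\begin{equation}
\label{eq:duality}
\Hom(F^s_*\calL,\calL')\cong H^0(X,\omega_X^{1-q}\otimes\calL'^{\,q}\otimes\calL^{-1})
\end{equation}
for line bundles $\calL$ and $\calL'$. This produces the required sections.
\end{proof}

Our last lemma replaces infinitely many vanishing conditions by a single one. Its proof uses the global generation of Frobenius direct images, as in Keeler \cite{Ke}.

\begin{lemma}
\label{lem:generation}
Let $X$ be a smooth projective variety of dimension $\nu$ over an algebraically closed field of characteristic $p$, and let $\calA$ be a very ample line bundle. If $H^0(X,\omega_X^{1-q})\neq0$ for some power $q>1$ of $p$, then
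\[
H^0(X,\omega_X^{-k}\otimes\calA^{\nu+1})\neq0\qquad\text{for all }k\ge0\,.
\]
\end{lemma}

\begin{proof}
Set $\calL=\omega_X^{-k}$. The hypothesis is preserved when $q=p^s$ is replaced by a power of itself. By Serre vanishing, we may thus assume that
\[
H^i(X,(F^s_*\calL)\otimes\calA^{\nu+1-i})=H^i(X,\calL\otimes\calA^{q(\nu+1-i)})=0\qquad\text{for }1\le i\le\nu\,.
\]
Then $(F^s_*\calL)\otimes\calA^{\nu+1}$ is globally generated, by Castelnuovo--Mumford regularity. Since $\omega_X^{(k+1)(1-q)}$ has a nonzero section, \eqref{eq:duality} gives a nonzero map $F^s_*\calL\to\calL$. After twisting by $\calA^{\nu+1}$, this map is nonzero on some global section.
\end{proof}

\end{document}
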